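\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}

\title{Hermite expansions and Hardy's second proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Vemuri's theorem on the Hermite coefficients
of a function which, together with its Fourier transform, is bounded by
a wide Gaussian. A generating function of the coefficients is
holomorphic in two overlapping discs, one for each hypothesis, and
Cauchy's formula on a circle then yields the sharp estimate, including
its polynomial factor. The form of the theorem with explicit constants
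follows by a squaring argument. The Phragm\'en--Lindel\"of principle
is not used.
\end{abstract}

\maketitle

\section{Introduction}

Write $\hat f(\xi)=(2\pi)^{-1/2}\int f(x)e^{-i\xi x}\,dx$ for the
Fourier transform, $g_a(x)=e^{-ax^2/2}$ for the Gaussian, and $\phi_k$
for the normalized Hermite functions. We are concerned with functions
on $\R$ that satisfy
\begin{equation}\label{E:hyp}
\abs{f}\le Cg_a \quad\text{and}\quad \lvert\hat f\rvert\le Cg_a.
\end{equation}
Hardy \cite{Hardy} showed that for $a=1$ these are multiples of $g_1$,
and that for $a>1$ they vanish. Vemuri \cite{Vemuri} found what
remains true when $a<1$.

\begin{thm}[Vemuri]\label{T:vemuri}
Let $0<a<1$ and $\mu=\frac{1-a}{1+a}$. There is a constant $K_a$ such
that, for every $f$ satisfying \eqref{E:hyp} and every $k\ge1$,
\begin{align}
\abs{\ip{f}{\phi_k}} &\le K_a\,C\,k^{-1/4}\mu^{k/4},\label{E:sharp}\\
\abs{\ip{f}{\phi_k}} &\le
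C\sqrt{\frac{2\pi\,k!}{1+a}}\,(e/k)^{k/2}\mu^{k/4}.\label{E:explicit}
\end{align}
\end{thm}

Inequality \eqref{E:explicit} is \cite[Theorem 2.1]{Vemuri}.
Inequality \eqref{E:sharp} is the conclusion reached in the proof of
\cite[Theorem 2.2]{Vemuri}. It contains the statement of that theorem,
namely the bound $O(e^{-\alpha k})$ for $a=\tanh2\alpha$, since then
$\mu=e^{-4\alpha}$.

The original proof of \eqref{E:sharp} has three stages. First the
Bargmann transform of $f$ is estimated in every direction. Next the
estimate is improved in four sectors by the Phragm\'en--Lindel\"of
principle, with an auxiliary function and boundary rays tuned to $a$.
Finally the result is integrated over a piecewise defined contour.
Chaurasia \cite{Chaurasia}, who allows two different Gaussians in
\eqref{E:hyp}, keeps the first two stages and replaces the third by
Laplace-type asymptotics on a circle. His is the simplest earlier proof
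that we know.

Our proof of \eqref{E:sharp}, in Section \ref{S:sharp}, needs neither
the Bargmann transform nor sectors nor Laplace's method. We integrate
$f$ against centred Gaussians and obtain a power series whose
coefficients are, up to known factors, those of $f$. One hypothesis
continues this series to the right and the other continues it to the
left. The theorem is then read off from Cauchy's formula on a circle.

For large $k$, inequality \eqref{E:explicit} is the weaker of the two,
but its constant is explicit and uniform in $a$. In Section
\ref{S:explicit} we deduce it from \eqref{E:sharp} without keeping
track of any constant in Section \ref{S:sharp}. The economy of our
route lies in \eqref{E:sharp}: a reader who wants only
\eqref{E:explicit} is spared the sectors, but does not get a shorter
argument.

The transform that we use, and its symmetry, come from the second of
the two proofs in Hardy's paper, which concerns $a=1$.
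Fern\'andez-Bertolin and Malinnikova \cite[Section 3.1]{FBM} drew
attention to that proof and supplied the variant for odd functions.
What we add is the observation that for $a<1$ the same transform gives
the sharp coefficient bound, and the deduction of \eqref{E:explicit}.
Estimating coefficients from growth near boundary singularities is a
classical method; see \cite{FO}. Section \ref{S:explicit} is an
instance of the tensor power trick \cite{Tao}, with the rotation of
$f\otimes f$ familiar from Lieb's work on Gaussian kernels \cite{Lieb}.

For extensions of Theorem \ref{T:vemuri} to several variables and to
other weights, see \cite{GT,NTV}. The conjecture on the harmonic
oscillator made in \cite{Vemuri} is settled in \cite{RR}, following
\cite{KOR}.

As in \cite{Vemuri}, inner products are taken with respect to
$dm=dx/\sqrt{2\pi}$. We write $X\lesssim Y$ if $X$ is at most $Y$ times
a constant depending only on $a$, and $X\asymp Y$ if
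$X\lesssim Y\lesssim X$.

\section{Sharp decay of Hermite coefficients}\label{S:sharp}

We begin with the classical facts that the proof requires. The
functions $\phi_k=2^{1/4}(2^kk!)^{-1/2}H_kg_1$, where $H_k$ is the
Hermite polynomial, form an orthonormal basis of $L^2(dm)$, and
$\ip{\hat f}{\phi_k}=(-i)^k\ip{f}{\phi_k}$. For $j\in\{0,1\}$ and
$\abs z<1$,
\begin{equation}\label{E:generating}
\sum_{n=0}^\infty \lambda_{2n+j}\,\phi_{2n+j}(x)\,z^n
=\frac{x^j}{(1+z)^{j+1/2}}
\exp\left(-\frac{1-z}{1+z}\,\frac{x^2}{2}\right),
\end{equation}
where $\lambda_{2n+j}>0$ and
$\lambda_{2n+j}^2=2^{-1/2}(n+\frac12)^j\,4^{-n}\binom{2n}{n}$. This is
the generating function of the Laguerre polynomials, rewritten by means
of $H_{2n+j}(x)=(-1)^n2^{2n+j}n!\,x^jL_n^{(j-1/2)}(x^2)$; see
\cite[(5.1.9), (5.6.1)]{Szego}. By Stirling's formula,
$\lambda_{2n+j}\asymp n^{j/2-1/4}$ for $n\ge1$.

\begin{thm}\label{T:sharp}
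If $0<a<1$ and $f$ satisfies \eqref{E:hyp}, then
$$
\abs{\ip{f}{\phi_k}}\lesssim C(k+1)^{-1/4}\mu^{k/4},
\quad k=0,1,2,\dots.
$$
\end{thm}

\begin{proof}
Fix $j\in\{0,1\}$, and for $\abs z<1$ put
$$
G_f(z)=\sum_{n=0}^\infty\lambda_{2n+j}\ip{f}{\phi_{2n+j}}z^n,
\quad\text{so that}\quad
G_f(z)=i^jG_{\hat f}(-z).
$$
The series \eqref{E:generating} converges in $L^2$, and therefore
\begin{equation}\label{E:integral}
G_f(z)=\int f(x)\,\frac{x^j}{(1+z)^{j+1/2}}
\exp\left(-\frac{1-z}{1+z}\,\frac{x^2}{2}\right)dm(x).
\end{equation}
The product of $f$ and the exponential has modulus at most
$Ce^{-\sigma(z)x^2/2}$, where
\begin{equation}\label{E:sigma}
\sigma(z)=a+\Re\frac{1-z}{1+z}
=\frac{(1+a)(1-\mu\abs z^2)+2a\Re z}{\abs{1+z}^2}.
\end{equation}
Hence \eqref{E:integral} continues $G_f$ holomorphically to
$D=\{\sigma>0\}$, which is the open disc with diameter $(-1,1/\mu)$.
The same applies to $G_{\hat f}$, so $G_f$ also continues to $-D$. The
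two continuations agree on $D\cap(-D)$, because this set is convex and
contains the unit disc. By \eqref{E:sigma}, every $z$ with
$\abs z<\mu^{-1/2}$ lies in $D$ if $\Re z\ge0$, and in $-D$ if
$\Re z\le0$. Thus $G_f$ is holomorphic for $\abs z<\mu^{-1/2}$.

Let $n\ge1$ and $z=re^{i\theta}$, where $\mu r^2=n/(n+1)$. Suppose that
$\cos\theta\ge0$. Then $1\le\abs{1+z}\lesssim1$ and $r^2\ge1/2$, so
\eqref{E:sigma} gives
$$
\tfrac1n+\cos\theta\lesssim\sigma(z)\le2.
$$
Differentiation in $z$ multiplies the integrand in \eqref{E:integral}
by $x^2(1+z)^{-2}-(j+\frac12)(1+z)^{-1}$. It follows that
$$
\begin{aligned}
\lvert G_f'(z)\rvert
&\le C\int\abs x^j(x^2+2)\,e^{-\sigma(z)x^2/2}\,dm(x)\\
&\lesssim C\sigma(z)^{-(j+3)/2}
\lesssim C\left(\tfrac1n+\abs{\cos\theta}\right)^{-(j+3)/2}.
\end{aligned}
$$
The last bound also holds when $\cos\theta\le0$, since
$G_f(z)=i^jG_{\hat f}(-z)$. With $k=2n+j$, Cauchy's formula for the
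coefficient of $z^{n-1}$ in $G_f'$ now gives
$$
n\lambda_k\abs{\ip{f}{\phi_k}}r^{n-1}
\lesssim C\int_0^{2\pi}
\left(\tfrac1n+\abs{\cos\theta}\right)^{-(j+3)/2}d\theta
\lesssim Cn^{(j+1)/2}.
$$
As $\lambda_k\asymp n^{j/2-1/4}$ and
$r^{n-1}\asymp\mu^{-n/2}\asymp\mu^{-k/4}$, this is the assertion for
$k\ge2$. For $k=0,1$ it suffices that
$\abs{\ip{f}{\phi_k}}\le C\lVert g_a\rVert_2$.
\end{proof}

Formula \eqref{E:integral} also confirms quickly that the Gaussian
considered in \cite{Vemuri} attains the bound.

\begin{ex}
Let $\tau=a-i\sqrt{1-a^2}$ and $f(x)=e^{-\tau x^2/2}$. Since
$\abs\tau=1$, we have $\abs f=\lvert\hat f\rvert=g_a$. For $j=0$,
$$
G_f(z)=(1+\tau)^{-1/2}(1-\zeta z)^{-1/2},\qquad
\zeta=\frac{1-\tau}{1+\tau},\qquad\abs\zeta=\sqrt\mu.
$$
The binomial series gives
$\abs{\ip{f}{\phi_{2n}}}\asymp n^{-1/4}\mu^{n/2}$ for $n\ge1$. Thus
neither the exponential rate nor the power of $k$ in \eqref{E:sharp}
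can be improved.
\end{ex}

\section{Sharp decay implies the explicit bound}\label{S:explicit}

We now remove the unspecified constant. For $f\in L^2$, the identity
$\sum_k H_k(x)t^k/k!=e^{2xt-t^2}$ shows that
\begin{equation}\label{E:B}
Bf(w):=\int f(x)\,e^{-x^2/2+xw-w^2/4}\,dm(x)
=2^{-1/4}\sum_{k=0}^\infty\ip{f}{\phi_k}\frac{w^k}{\sqrt{2^kk!}}.
\end{equation}
This is a multiple of the Bargmann transform, but we need nothing about
it beyond \eqref{E:B}. The series shows that $B$ is injective and that
$B\hat f(w)=Bf(-iw)$.

Fix $a\in(0,1)$, and let $S$ be the set of functions satisfying
\eqref{E:hyp} with $C=\sqrt{1+a}$. This normalization makes $S$ stable
under a kind of squaring.

\begin{lem}\label{L:square}
For $f\in S$, define
$$
Qf(x)=\int f\left(\frac{x+y}{\sqrt2}\right)
f\left(\frac{x-y}{\sqrt2}\right)e^{-y^2/2}\,dm(y).
$$
Then $Qf\in S$, and $(BQf)(\sqrt2\,w)=Bf(w)^2$ for all $w\in\C$.
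\end{lem}

\begin{proof}
Put $p=(x+y)/\sqrt2$ and $q=(x-y)/\sqrt2$. Then $p^2+q^2=x^2+y^2$, so
$$
\abs{Qf(x)}\le(1+a)\,g_a(x)\int e^{-(1+a)y^2/2}\,dm(y)
=\sqrt{1+a}\,g_a(x).
$$
In the variables $p,q$, the double integral for $(BQf)(\sqrt2\,w)$
factors as $Bf(w)^2$, because $\sqrt2\,x=p+q$. Both facts hold for
$\hat f$ as well. So $B$ sends $\widehat{Qf}$ and $Q\hat f$ to the same
function, $Bf(-iw/\sqrt2)^2$. Hence $\widehat{Qf}=Q\hat f$, and
$Qf\in S$.
\end{proof}

\begin{thm}\label{T:explicit}
If $0<a<1$ and $f$ satisfies \eqref{E:hyp}, then
$$
\abs{\ip{f}{\phi_k}}\le
C\sqrt{\frac{\sqrt2\,k!}{1+a}}\,(e/k)^{k/2}\mu^{k/4},
\quad k=1,2,\dots.
$$
\end{thm}

\begin{proof}
By homogeneity we may take $f\in S$. Let $\rho>\sqrt\mu$, and set
$$
\Lambda=\sup\bigl\{\abs{Bh(w)}e^{-\rho\abs w^2/4}:h\in S,\ w\in\C\bigr\}.
$$
Theorem \ref{T:sharp} and the Cauchy--Schwarz inequality give, for
$h\in S$,
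$$
\abs{Bh(w)}\lesssim\sum_{k=0}^\infty\frac{\mu^{k/4}\abs w^k}{\sqrt{2^kk!}}
\le(1-\sqrt\mu/\rho)^{-1/2}\,e^{\rho\abs w^2/4}.
$$
So $\Lambda$ is finite. Applying the definition of $\Lambda$ to $Qh$ at
the point $\sqrt2\,w$, we get $\Lambda^2\le\Lambda$ from Lemma
\ref{L:square}. Therefore $\Lambda\le1$, and letting $\rho$ decrease to
$\sqrt\mu$ yields $\abs{Bf(w)}\le e^{\sqrt\mu\abs w^2/4}$. Cauchy's
estimate for the series \eqref{E:B} on the circle
$\abs w^2=2k/\sqrt\mu$ now reads
$$
\abs{\ip{f}{\phi_k}}\le2^{1/4}\sqrt{k!}\,(e/k)^{k/2}\mu^{k/4},
$$
which is the assertion for $C=\sqrt{1+a}$.
\end{proof}

Since $\sqrt2<2\pi$, this proves \eqref{E:explicit} and completes the
proof of Theorem \ref{T:vemuri}. The smaller constant should not be
counted as new: Vemuri's argument gives it too, if the normalizing
factor of the Bargmann transform is retained.

Hardy's theorem is recovered in the limit, as in \cite{Vemuri}. If
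\eqref{E:hyp} holds for some $a\ge1$, it holds for every $a<1$ with the
same $C$. Letting $\mu\to0$ in Theorem \ref{T:explicit} shows that $f$
is a multiple of $g_1$, and the multiple must be zero if the original
$a$ exceeds $1$.

\end{document}
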